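\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\oC}{\overline{\mathrm{C}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Bcy}{\mathrm{B}^{\mathrm{cy}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remarknonum}{Remark}

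\begin{document}
\title{The loop coproduct and Whitehead torsion via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Naef--Safronov formula, which expresses the failure of a homotopy equivalence to preserve the Goresky--Hingston coproduct through the Dennis trace of its Whitehead torsion. The proof uses cap products, the Thom isomorphism and classical simple homotopy theory. Its main step shows, with no hypothesis on $\pi_2$, that the fixed points of a deformation retraction represent the trace of its torsion.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{String topology}

For a closed oriented smooth $d$-manifold $M$, intersection theory produces two operations on the integral homology of the free loop space $LM$:
\begin{itemize}
\item The loop product $\wedge\colon \H_\bullet(LM)\otimes \H_\bullet(LM)\to \H_{\bullet-d}(LM)$ of \cite{CS} concatenates loops with a common basepoint.
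\item The loop coproduct $\vee\colon \H_{\bullet+d-1}(LM)\to \H_\bullet((LM,M)^{\times 2})$ of \cite{Sul,GH} cuts a loop whenever it returns to its basepoint. Here $(LM,M)^{\times 2}$ is the pair $(LM\times LM,\ M\times LM\cup LM\times M)$.
\end{itemize}
The product depends only on the oriented homotopy type \cite{CKS}. Naef \cite{Naef} showed by a computation for lens spaces that the coproduct does not, and conjectured a formula for the defect. Naef and Safronov proved it in \cite[Theorem A]{NS}. The purpose of this paper is to give an elementary proof of their theorem.

\subsection*{The transformation formula}

A homotopy equivalence $f\colon N\to M$ has a Whitehead torsion $\tau(f)\in\Wh(\pi_1M)$, whose Dennis trace is a class $\nu=\tr\tau(f)\in\H_1(LM,M)$. The map $\omega\mapsto(\omega^{-1},\omega)$ sends $\nu$ to classes which we write in Sweedler notation as
\[
\overline\nu'\otimes\nu''\in \H_\bullet(LM,M)\otimes\H_\bullet(LM),\qquad
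\nu'\otimes\overline\nu''\in \H_\bullet(LM)\otimes\H_\bullet(LM,M).
\]

\begin{maintheorem}[Corollary \ref{cor:main}]\label{thm:A}
Suppose $f\colon N\to M$ is a homotopy equivalence of degree one between closed oriented $d$-manifolds, and $\alpha\in\H_{n+d-1}(LN)$. Then
\begin{equation}\label{eq:main}
\vee_M(f(\alpha))-f(\vee_N(\alpha))=(-1)^{n+1}\,\overline\nu'\otimes(\nu''\wedge f(\alpha))-(f(\alpha)\wedge\nu')\otimes\overline\nu''.
\end{equation}
In particular, $f$ preserves the coproduct if it is simple.
\end{maintheorem}

\begin{remarknonum}
The first term on the right is formed by applying $\id\otimes\wedge$, with the Koszul rule. The other sign conventions are fixed in the text. The map $\H_\bullet(LN)\to\H_\bullet(LN,N)$ is onto and $\vee$ vanishes on constant loops, so the formula also holds for relative classes $\alpha$, with any lift used on the right. A remark in \cite{NS} extends the formula to spectra. We do not treat that extension.
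\end{remarknonum}

The shape of the formula has a simple explanation. Thicken $N$ to a domain $Y$ in Euclidean space, and embed $M$ in $Y$ as a deformation retract. Every loop in $Y$ can be deformed to one of the form $\sigma\gamma\sigma^{-1}$, where $\gamma$ lies in $M$ and $\sigma$ is the track of the basepoint under the deformation retraction. Such a loop can return to its basepoint along $\sigma$, along $\gamma$ or along $\sigma^{-1}$. The returns along $\gamma$ give the coproduct of $M$. The other returns are fixed points of the deformation retraction, and they give the two correction terms.

For a deformation retraction of $Y$ onto $X$, the fixed points and their tracks define a class $\theta(Y,X)\in\H_1(LX,X)$. Theorem \ref{thm:A} thus comes down to the computation of this class.

\begin{maintheorem}[Theorem \ref{thm:theta}]\label{thm:B}
If a finite connected CW complex $Y$ deformation retracts onto a subcomplex $X$, then $\theta(Y,X)=\tr\tau(Y,X)$.
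\end{maintheorem}

By Whitehead's theorem it is enough to check this on one model for each torsion. We use the mapping cylinder of a self-map of $X\vee S^2\vee\dots\vee S^2$ given by a matrix $A$. If $B$ is a homotopy inverse of $A$, the fixed points trace out the cycle $1\sim AB\sim BA\sim 1$, and this cycle is the Dennis trace.

\subsection*{Relation to earlier work}

Three approaches to the formula have appeared.
\begin{itemize}
\item Naef and Safronov \cite{NS} compare two lifts of an Euler characteristic along the assembly map. They use traces in $(\infty,2)$-categories, duality for parametrized spectra and for face posets, and the configuration space of two points. To our knowledge this was the only proof for all manifolds. None of these tools is needed here.
\item Kenigsberg and Porcelli \cite{KP} are closest to us. The use of a Euclidean thickening is theirs, and so is the result that the defect is a loop product with a fixed point class, which they prove for spectra. Section \ref{sect:string} is a direct proof of the homological form of that result. To reach the torsion they assume $\pi_2=0$ and apply a theorem of Geoghegan and Nicas \cite[Theorem 7.2]{GN}, who introduced the fixed point class and computed it in the Hochschild homology of $\Z[\pi_1]$. Theorem \ref{thm:B} removes this assumption, as expected in \cite{KP}, and its proof does not rely on \cite{GN}.
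\item Wahl \cite{Wahl} obtains a formula of the same shape for a class built from a coherent homotopy inverse of $f$. That class is not identified there with the trace of the torsion. Coherent inverses also appear in our Lemma \ref{lm:dennis}.
\end{itemize}
Our treatment of fixed points follows Dold \cite{DoldTransfer}. Representing matrices by self-maps of $X$ with spheres attached is the idea behind Waldhausen's definition of $A(X)$ \cite{Wal}.

\section{Intersections and fixed points}

This section sets up notation for intersecting a homology class with an equation, and applies it to the fixed points of a homotopy.

\subsection{Conventions}

Paths are Moore paths, concatenated from left to right, and $\sigma_{[s,t]}$ is the part of $\sigma$ between the fractions $s$ and $t$ of its duration. A Moore loop gives a point of the free loop space by rescaling to $I=[0,1]$.

Solution sets of equations may be wild, so $\H_\bullet$ denotes integral \v{C}ech homology with compact supports. For a compact pair in an ANR this is the inverse limit of the singular homology of its neighborhoods. It agrees with singular homology on pairs of ANRs, such as finite complexes and their loop spaces.

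\subsection{Equations}

Let $(Z,Z')$ be a closed pair of metrizable spaces and $P$ an oriented $c$-manifold. An \defterm{equation} $\xi=\zeta$ consists of two maps from an open subset of $Z$ to the interior of $P$, such that the set $C$ of solutions is closed in $Z$. Excision and cap product with the pullback of the Thom class of the diagonal of $P$ give a map
\[
\{\xi=\zeta\}\cap-\colon\H_\bullet(Z,Z')\longrightarrow\H_{\bullet-c}(C,C\cap Z').
\]
We normalize it as follows. A transverse equation on an oriented manifold gives the fundamental class of $C$, where the normal directions come first and are oriented by $\xi-\zeta$ in a chart of $P$. We use the following standard properties of cap products (see \cite[Chapters VII and VIII]{Dold}).
\begin{itemize}
\item \emph{Naturality.} Intersection commutes with pushforward, the equation being pulled back. In particular, the two ends of a homotopy of equations give the same class in the solution set of the homotopy.
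\item \emph{Locality.} If $C$ is a finite disjoint union of closed parts, the class is a sum of contributions. Each depends only on the equation near its part.
\item \emph{Signs.} Intersection is an operator of degree $-c$ acting from the left. It obeys the Koszul rule with respect to cross products, boundary maps and other cap products. Exchanging the two sides of the equation multiplies it by $(-1)^c$.
\item \emph{Elimination.} Let $P$ be compact, let $x$ be the coordinate on $P$, and let $\zeta$ be defined on all of $Z$. The projection from the graph of $\zeta$ to $Z$ takes $\{x=\zeta\}\cap([P]\times z)$ to $z$. Indeed, the result is the cap product of $z$ with the integral of the Thom class over $P$, which is $1$.
\end{itemize}

\subsection{Fixed points of a homotopy}\label{sect:fix}

Let $Y$ be a finite CW complex. Embed it in the interior of a compact codimension zero submanifold $W\subset\bR^m$ which admits a retraction $r\colon W\to Y$. We always take $m$ \emph{even}, so that neither $[W]$ nor an equation in $\bR^m$ produces signs. For a homotopy $\phi_s\colon Y\to Y$ put $\Fix\phi=\{(y,s):\phi_s(y)=y\}$ and
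\[
[\Fix\phi]=\{x=\phi_s(rx)\}\cap([W]\times[I])\in\H_1(\Fix\phi,\ \Fix\phi_0\sqcup\Fix\phi_1).
\]

\begin{lm}[Dold]\label{lm:comm}
For homotopies $u_s\colon Y\to Y'$ and $v_s\colon Y'\to Y$, the homeomorphism $(y,s)\mapsto(u_sy,s)$ takes $[\Fix vu]$ to $[\Fix uv]$.
\end{lm}
\begin{proof}
Intersect $[W]\times[W']\times[I]$ with the two equations $x=v_s(r'x')$ and $x'=u_s(rx)$. The order does not matter. Eliminating $x'$ gives $[\Fix vu]$, and eliminating $x$ gives $[\Fix uv]$.
\end{proof}

Taking $u=v=\id$ shows that $[\Fix\phi]$ is independent of $W$ and $r$. Also, if a closed and open part of $\Fix\phi$ lies over an open $2$-cell $D$ which is open in $Y$, its contribution is that of the equation $y=\phi_s(y)$ on $D\times I$. To see this, let $Y'$ be a large closed disc in $D$, let $u$ be a retraction onto it, and let $v_s=\phi_s|_{Y'}$.

We now attach loops to fixed points. Fix a finite complex $T$.

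\begin{defn}
Let $p\colon Y\to T$ and $p'\colon Y'\to T$ be finite complexes over $T$. A \defterm{labelled map} is a map $\phi\colon Y\to Y'$ with a continuous family of paths $\omega_\phi(y)$ from $p'(\phi y)$ to $p(y)$. Composition is given by $\omega_{\phi\psi}(y)=\omega_\phi(\psi y)\,\omega_\psi(y)$. A labelled map is \defterm{strict} if its labels have duration zero. A labelled endomorphism is \defterm{tame} if only finitely many nonconstant loops occur as labels of its fixed points.
\end{defn}

Write $\oC_1$ for singular $1$-chains modulo boundaries. The group $\oC_1(LT,T)$ is the union of the groups $\H_1(LT,T\cup F)$ over finite sets $F\subset LT$, and it contains $\H_1(LT,T)$. If $\phi$ is a path of labelled endomorphisms with tame ends, pushing $[\Fix\phi]$ forward along the labels defines its \defterm{index}
\[
\ind(\phi)\in\oC_1(LT,T).
\]

\begin{lm}\label{lm:index}
The index has the following properties.
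\begin{enumerate}
\item A closed and open part of $\Fix\phi$ with only finitely many nonconstant labels contributes zero.
\item The index is additive under concatenation. The two routes around a square of labelled endomorphisms with tame corners have the same index.
\item If $j\colon Y'\to Y$ is strict and $u_s\colon Y\to Y'$ are labelled maps, then $\ind(ju_s)=\ind(u_sj)$ whenever one side is defined.
\end{enumerate}
\end{lm}
\begin{proof}
In (1) the contribution factors through $\H_1(T\cup F,T\cup F)=0$. Part (2) is naturality, applied to the relations among the edges in $\H_1(I,\{0,\frac12,1\})$ and $\H_1(I^2,\text{corners})$. Part (3) is Lemma \ref{lm:comm}, since corresponding fixed points have equal labels.
\end{proof}

\section{The trace of the Whitehead torsion}

Here we define the fixed point class of a deformation retraction and identify it with the Dennis trace of the torsion. Throughout, $X$ is a finite connected complex based at a vertex, and $\pi=\pi_1X$.

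\subsection{The fixed point class}

A \defterm{deformation pair} is a finite CW pair $(Y,X)$ such that $X$ is a deformation retract of $Y$. It has a torsion $\tau(Y,X)\in\Wh(\pi)$. We build universal covers from paths ending at the basepoint, so that cellular chains are right modules. A chain isomorphism with matrices $A_q$ has torsion $\sum(-1)^q[A_q]$. Whitehead's theorem \cite[\S 21]{Cohen} says that two deformation pairs $(Y,X)$ and $(Y',X)$ with equal torsion are connected by elementary expansions and collapses relative to $X$.

Choose a strong deformation retraction $h_s\colon Y\to Y$ onto $X$, with $h_0=\id$. Label $h_s$ over $T=Y$ by the track which runs from $h_s(y)$ back to $y$. We give this path the duration $s\cdot\operatorname{dist}(y,X)$, so that $h_0$ and $h_s|_X$ are strict.

\begin{defn}
The \defterm{fixed point class} of the pair is $\theta(Y,X)=\ind(h)\in\H_1(LY,Y)\cong\H_1(LX,X)$.
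\end{defn}

The next lemma shows that $\theta$ is independent of $h$, and lets us compute it from more general homotopies.

\begin{lm}\label{lm:flexible}
Let $p\colon Y\to T$ be a map and $\phi$ a path of labelled endomorphisms with $\phi_0=\id$ and $\phi_1(Y)\subset X$. Suppose the restrictions $\phi_s|_X$ form a nullhomotopic loop of labelled maps $X\to Y$. Then $\ind(\phi)=p_*\theta(Y,X)$.
\end{lm}
\begin{proof}
Push the labels of $h$ to $T$ and consider the square $\phi_sh_t$. Its sides $t=0$ and $s=0$ are $\phi$ and $h$. The maps $\phi_1h_t$ have fixed set $X$ with constant labels, so that side has index zero. The side $\phi_sh_1$ is a nullhomotopic loop, so it has index zero too.
\end{proof}

Let $S$ be a wedge of $k$ two-spheres. We identify its open cells $D_1,\dots,D_k$ with the unit disc in $\bR^2$. For $1\le t\le2$ let $e_t\colon S\to S$ multiply by $t$ in each cell, sending the points which leave the disc to the basepoint. We extend $e_t$ by the identity to a strict endomorphism of $Y\vee S$ over $Y$.

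\begin{lm}\label{lm:simple}
For fixed $X$, the class $\theta(Y,X)$ depends only on $\tau(Y,X)$. The projection $X\vee S\to X$ takes $\theta(Y\vee S,X\vee S)$ to $\theta(Y,X)$.
\end{lm}
\begin{proof}
In both parts we have an inclusion $j\colon Y\to Y'$ with a retraction $c\colon Y'\to Y$, and we work over $T=Y$. By Lemma \ref{lm:index}(3), $\ind(jh_sc)=\theta(Y,X)$.

For the first claim it is enough to treat an elementary expansion $Y'$, that is, the mapping cylinder of a map from a disc to $Y$. Slide down the cylinder and then follow $jh_sc$. The slide is strict, so it has index zero. Now apply Lemma \ref{lm:flexible}.

For the second claim let $Y'=Y\vee S$ and $\phi_s=h_s\vee\id$. On the sides $s=0,1$ of the square $\phi_se_t$ all fixed points have constant labels, so $\ind(\phi_s)=\ind(\phi_se_2)$. Near $Y$ the map $\phi_se_2$ equals $jh_sc$. Its other fixed points are the centers of the $D_i$, whose labels are constant.
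\end{proof}

\subsection{The Dennis trace}

Let $R$ be the simplicial ring of singular chains on the Moore loop space $\Omega X$. Then $\pi_0R=\Z[\pi]$ and $K_1(R)=K_1(\Z[\pi])$. There is an isomorphism $\HH_\bullet(R)\cong\H_\bullet(LX)$ \cite{Goo85}. It includes the chains of $\Omega X$ into those of $LX$, and for $\gamma,\delta\in\Omega X$ it identifies the Hochschild chain $\delta\otimes\gamma$ with the path
\begin{equation}\label{eq:rotation}
s\longmapsto\gamma_{[s,1]}\,\delta\,\gamma_{[0,s]}
\end{equation}
from $\gamma\delta$ to $\delta\gamma$.

We recall the definition of the trace \cite{Goo86,BHM}. For a grouplike simplicial monoid $G$, the constant loops give a natural map $\mathrm BG\to L\mathrm BG\simeq\Bcy G$ to the cyclic bar construction, and hence a map $\pi_0G\to\pi_1\Bcy G$. When $G$ is a group, it sends $g$ to the edge $(g^{-1},g)$. Take for $G$ the monoid of $k\times k$ matrices over $R$ which are invertible over $\pi_0R$, and compose with the matrix trace $\pi_1\Bcy G\to\HH_1(R)$. This defines the Dennis trace on $K_1(R)$, which descends to
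\[
\tr\colon\Wh(\pi)\longrightarrow\H_1(LX,X).
\]
It is the Hurewicz image of the trace on $A$-theory, which is the form used in \cite{NS}.

\begin{lm}\label{lm:dennis}
Let $A,B$ be square matrices over $R_0$ and $H,K$ matrices over $\oC_1(\Omega X)$ such that
\[
\partial H=AB-1,\qquad\partial K=BA-1,\qquad HA=AK.
\]
Then $\tr[A]$ is the class of $\sum_iH_{ii}+\sum_{i,j}B_{ji}\otimes A_{ij}-\sum_iK_{ii}$.
\end{lm}
\begin{proof}
Let $a$ be a point of a grouplike monoid $G$. Choose a point $b$ and a path $\eta$ from $1$ to $ab$. Left multiplication by $a$ is a homotopy equivalence, so the space of such $(b,\eta)$ is weakly contractible. For the same reason there is a path $\kappa$ from $1$ to $ba$, unique up to homotopy, with $a\kappa\simeq\eta a$. Hence the class of the loop
\[
1\xrightarrow{\ \eta\ }ab\xrightarrow{\ (b,a)\ }ba\xrightarrow{\ \kappa^{-1}\ }1
\]
in $\Bcy G$ depends only on the component of $a$. This gives a second natural map $\pi_0G\to\pi_1\Bcy G$. For a group we may take $b=a^{-1}$ and constant paths, so the two maps agree. They therefore agree in general, because every grouplike simplicial monoid is connected to a simplicial group by weak equivalences \cite{DK}. In the matrix monoid, homotopy classes of paths between two vertices are $1$-chains with the corresponding boundary, modulo boundaries. So we may take $(a,b,\eta,\kappa)=(A,B,H,K)$.
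\end{proof}

\begin{thm}\label{thm:theta}
Every deformation pair satisfies $\theta(Y,X)=\tr\tau(Y,X)$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:theta}}

Put $X'=X\vee S$ and work over $T=X$ through the projection $p\colon X'\to X$. Let $\cM$ be the topological monoid of labelled endomorphisms of $X'$ which restrict to the strict identity on $X$. In Step 1 we realize matrices in $\cM$. In Step 2 we express the index of a path in $\cM$ as a trace. In Step 3 we compute $\theta$ for a mapping cylinder.

\subsubsection*{Step 1}

Call $a\in\cM$ \defterm{standard} if $a^{-1}(\bigcup D_i)$ is a finite disjoint union of round open discs, each of which carries a single label and is mapped by a similarity onto some $D_i$. Let $\deg(a)_{ij}\in R_0$ be the sum of the labels of the discs in $D_j$ which map onto $D_i$, each taken with the orientation sign of its similarity. Standard elements are tame. They form a submonoid, on which $\deg$ is multiplicative.

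Every matrix over $\Z[\pi]$ is represented by a cellular standard element whose discs have their closures inside the open cells. Indeed, for each term $\pm\gamma$ of the $(i,j)$ entry, with $\gamma$ an edge loop, map a small disc in $D_j$ onto $D_i$ with that sign and the label $\gamma$. Send a surrounding annulus radially along $\gamma$, labelling each point by the remaining part of $\gamma$. Send the rest of $S$ strictly to the basepoint.

As a space, $\cM$ consists of the based maps from $S$ to the homotopy fiber of $p$. This fiber is the union of $S\times\Omega X$ and a contractible path space along $\Omega X$, so it is equivalent to $S\wedge(\Omega X)_+$. By the Hurewicz theorem its $\pi_2$ is $\Z[\pi]^k$. Thus $\deg$ induces an isomorphism of monoids $\pi_0\cM\cong\Mat_k(\Z[\pi])$.

Choose an invertible matrix representing $\tau(Y,X)$, and let $k$ be its size. Realize it and its inverse as above by $a,b\in\cM$, and put $A=\deg a$ and $B=\deg b$. As in the proof of Lemma \ref{lm:dennis}, there are paths in $\cM$
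\begin{equation}\label{eq:coherent}
\eta\colon1\to ab,\qquad\kappa\colon1\to ba,\qquad\text{with }\eta a\simeq a\kappa\text{ relative to the ends.}
\end{equation}

\subsubsection*{Step 2}

Let $\phi$ be a path in $\cM$ with standard ends. For $w\in D_i$, the equation $\phi_s(v)=w$ on $D_j\times I$ has a compact solution set, with finitely many labels over $s=0,1$. Pushing its class forward along the labels gives an element $\deg(\phi)_{ij}\in\oC_1(\Omega X)$. Moving $w$ is a homotopy through equations with the same properties, so the result is independent of $w$. We have
\begin{equation}\label{eq:deg}
\partial\deg(\phi)=\deg(\phi_1)-\deg(\phi_0),\qquad
\deg(g\phi)=\deg(g)\deg(\phi),\qquad
\deg(\phi g)=\deg(\phi)\deg(g)
\end{equation}
for standard $g$. The first formula is compatibility with boundaries. For the second, $g\phi_s(v)=w$ splits into the equations $\phi_s(v)=w'$ with $w'\in g^{-1}(w)$. For the third, each disc of $g$ carries a copy of the solution set for $\phi$.

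\begin{lm}\label{lm:lefschetz}
For such a path, $\ind(\phi)=\sum_i\deg(\phi)_{ii}$ in $\oC_1(LX,X)$.
\end{lm}
\begin{proof}
The fixed points on the sides $s=0,1$ of the square $\phi_se_t$ have finitely many labels, and $e_2$ is standard of degree $1$. So neither side of the formula changes when $\phi$ is replaced by $\phi e_2$. We may therefore assume that $\phi_s$ sends all points of the cells with $|v|\ge\frac12$ to the basepoint. Then $X\times I$ is a closed and open part of $\Fix\phi$, and it contributes zero. The part over $D_i$ is given by the equation $v=\phi_s(v)$. Deform it through the equations $tv=\phi_s(v)$, for $t\in I$. Their solutions form a closed subset of $\{|v|\le\frac12\}\times I^2$, with finitely many labels over $s=0,1$. At $t=0$ we obtain $\deg(\phi)_{ii}$, since exchanging the sides of an equation in $\bR^2$ costs no sign.
\end{proof}

By \eqref{eq:coherent} and \eqref{eq:deg}, the matrices $H=\deg\eta$ and $K=\deg\kappa$ satisfy the hypotheses of Lemma \ref{lm:dennis}. With Lemma \ref{lm:lefschetz} this gives
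\begin{equation}\label{eq:three}
\tr\tau(Y,X)=\ind(\eta)+\sum_{i,j}B_{ji}\otimes A_{ij}-\ind(\kappa).
\end{equation}

\subsubsection*{Step 3}

Let $Z$ be the mapping cylinder of $a$, obtained from $(X'\times I)\sqcup X'$ by gluing $(x,0)$ to $a(x)$. Extend $p$ to $Z$ by sending $\{x\}\times I$ along $\omega_a(x)$. Let $\iota\colon X'\to Z$ be the strict inclusion of the second summand. Define labelled maps as follows:
\[
\begin{array}{lll}
j_t\colon X'\to Z,& x\mapsto(x,t),&\text{with label }\omega_a(x)_{[t,1]},\\
c\colon Z\to X',&(x,t)\mapsto a(x),&\text{with label }\omega_a(x)_{[0,t]},\\
c_s\colon Z\to Z,&(x,t)\mapsto(x,(1-s)t),&\text{with label }\omega_a(x)_{[(1-s)t,t]},
\end{array}
\]
where $c\iota=\id$ and $c_s\iota=\iota$. The map $j_1$ is strict, and we use it to regard $X'$ as a subcomplex of $Z$. We have $j_0=\iota a$, $cj_t=a$ and $c_sj_1=j_{1-s}$.

Labelled maps $Z\to X'$ are lifts of $p\colon Z\to X$ along a path fibration, so homotopies of them extend from subcomplexes. Since $bcj_1=ba$, there is a path $q_s\colon Z\to X'$ with $q_0=bc$ and $q_sj_1=\kappa_{1-s}$. Consider the path of labelled endomorphisms of $Z$
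\begin{equation}\label{eq:path}
\id\xrightarrow{\ c_s\ }\iota c\xrightarrow{\ \iota\eta_sc\ }\iota abc=j_0bc\xrightarrow{\ j_sbc\ }j_1bc\xrightarrow{\ j_1q_s\ }j_1q_1.
\end{equation}
Its restriction along $j_1$ is the loop
\[
j_1\xrightarrow{\ j_{1-s}\ }j_0\xrightarrow{\ \iota\eta_sa\ }j_0ba\xrightarrow{\ j_sba\ }j_1ba\xrightarrow{\ j_1\kappa_{1-s}\ }j_1.
\]
By \eqref{eq:coherent} the second arrow is homotopic to $j_0\kappa_s$, and after this change the loop bounds the square $j_t\kappa_s$. By Lemma \ref{lm:flexible}, the path \eqref{eq:path} has index $p_*\theta(Z,X')$.

We compute the index stage by stage. The three junctions are tame, since their fixed points and labels are those of $1$, $ab$ and $ba$.
\begin{itemize}
\item In the first stage all fixed points have constant labels, so the index is zero.
\item By Lemma \ref{lm:index}(3), the second stage has index $\ind(\eta)$ and the fourth has index $-\ind(\kappa)$.
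\item For the third stage, $bcj_s=ba$ is independent of $s$. By Lemma \ref{lm:comm}, each isolated fixed point $x$ of $ba$ contributes the arc $s\mapsto j_s(x)$, weighted by its classical index. The labels along this arc form the path \eqref{eq:rotation} with $\gamma=\omega_a(x)$ and $\delta=\omega_b(ax)$. The fixed set of $ba$ consists of $X$, which contributes zero, and of one point for each pair formed by a disc of $a$ in $D_j$ mapping onto $D_i$ and a disc of $b$ in $D_i$ mapping onto $D_j$. At that point $ba$ is an expanding similarity of the plane, so its index is the product of the signs of the two discs. The total is $\sum_{i,j}B_{ji}\otimes A_{ij}$.
\end{itemize}
Comparing with \eqref{eq:three}, we get $p_*\theta(Z,X')=\tr\tau(Y,X)$.

The map $a$ is the identity on $X$. On the cellular chains of the universal cover of $(X',X)$, which lie in degree $2$, it acts by the matrix we chose. Hence $\tau(Z,X')=[A]=\tau(Y\vee S,X')$, and Lemma \ref{lm:simple} gives
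\[
\theta(Y,X)=p_*\theta(Y\vee S,X')=p_*\theta(Z,X')=\tr\tau(Y,X).\qed
\]

\section{String topology}\label{sect:string}

In this section we compare the coproduct of a manifold with that of a thickening, and deduce the transformation formula. We may treat each component separately, so manifolds are assumed connected.

\subsection{The operations}

Let $P$ be a closed oriented $d$-manifold. We use the definition of the operations by Thom classes, as in \cite{HW}.

\begin{defn}
The \defterm{loop product} $\alpha\wedge\beta$ is the image of $\{\gamma(0)=\delta(0)\}\cap(\alpha\times\beta)$ under $(\gamma,\delta)\mapsto\gamma\delta$. The \defterm{loop coproduct} $\vee_P(\alpha)$ is the image of $\{\gamma(0)=\gamma(t)\}\cap(\alpha\times[I])$ under $(\gamma,t)\mapsto(\gamma_{[0,t]},\gamma_{[t,1]})$.
\end{defn}

For $\alpha\in\H_{n+d-1}(LP)$ and $\nu\in\H_1(LP,P)$, let $\Phi_l(\alpha,\nu)$ and $\Phi_r(\alpha,\nu)$ in $\H_n((LP,P)^{\times2})$ be the images of $\{\gamma(0)=\omega(0)\}\cap(\alpha\times\nu)$ under
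\[
(\gamma,\omega)\mapsto(\omega^{-1},\omega\gamma)\qquad\text{and}\qquad(\gamma,\omega)\mapsto(\gamma\omega^{-1},\omega).
\]

\begin{lm}\label{lm:sweedler}
We have $\Phi_l(\alpha,\nu)=(-1)^{n+1}\overline\nu'\otimes(\nu''\wedge\alpha)$ and $\Phi_r(\alpha,\nu)=(\alpha\wedge\nu')\otimes\overline\nu''$.
\end{lm}
\begin{proof}
The second formula is naturality for $(\gamma,\omega)\mapsto(\gamma,\omega^{-1},\omega)$. For the first, exchange $\alpha$ with $\nu$ and exchange the sides of the equation. This costs $(-1)^{n+d-1}(-1)^d$. Then use naturality for $(\omega,\gamma)\mapsto(\omega^{-1},\omega,\gamma)$.
\end{proof}

\subsection{The coproduct of a thickening}

Let $Y\subset W\subset\bR^m$ and $r\colon W\to Y$ be as in Section \ref{sect:fix}. Put
\[
E=\{(x,\lambda)\in W\times LY:\lambda(0)=rx\},
\]
and let $\partial E$ be the part over $\partial W$. A solution of $x=\lambda(t)$ in $E\times I$ has $x\in Y$. It therefore avoids $\partial E$ and satisfies $\lambda(t)=\lambda(0)$. For $\beta\in\H_\bullet(E,\partial E)$ we define $\vee_Y(\beta)\in\H_\bullet((LY,Y)^{\times2})$ as the image of $\{x=\lambda(t)\}\cap(\beta\times[I])$ under cutting $\lambda$ at $t$.

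Suppose $(Y,P)$ is a deformation pair, with strong deformation retraction $h$. For $x\in W$ let $\sigma_x(s)=h_s(rx)$ and $\rho(x)=\sigma_x(1)\in P$. For $\alpha\in\H_\bullet(LP)$ define $\ell_P(\alpha)\in\H_\bullet(E,\partial E)$ as the image of
\[
\{\gamma(0)=\rho(x)\}\cap(\alpha\times[W])\qquad\text{under}\qquad(\gamma,x)\mapsto(x,\ \sigma_x\gamma\sigma_x^{-1}).
\]

\begin{lm}\label{lm:thom}
Let $u\in\H^{m-d}(W,\partial W)$ satisfy $u\cap[W]=[P]$. Then $u\cap\ell_P(\alpha)$ and $\alpha$ have the same image in $\H_\bullet(LY)$, up to a sign depending only on $d$ and the degree of $\alpha$.
\end{lm}
\begin{proof}
Up to such a sign, capping with $u$ replaces $[W]$ by $[P]$ in the definition of $\ell_P$. For $x\in P$ the path $\sigma_x$ is constant and the equation reads $\gamma(0)=x$. Eliminate $x$.
\end{proof}

\begin{prop}\label{prop:thirds}
Let $\theta=\theta(Y,P)$. In $\H_\bullet((LY,Y)^{\times2})$ we have
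\[
\vee_Y(\ell_P(\alpha))=\Phi_l(\alpha,\theta)+\vee_P(\alpha)-\Phi_r(\alpha,\theta).
\]
\end{prop}
\begin{proof}
Write $\sigma=\sigma_x$ and $\lambda=\sigma\gamma\sigma^{-1}$. By naturality, the left side is obtained by intersecting $\alpha\times[W]\times[I]$ with $\gamma(0)=\rho(x)$, then with $x=\lambda(t)$, and cutting $\lambda$ at $t$. A solution with $t=\frac13$ or $t=\frac23$ has $x\in P$. Then $\sigma$ is constant, and so is one of the two resulting loops. We may therefore work relative to $t\in\{0,\frac13,\frac23,1\}$, and the class is a sum over the three thirds of $I$. On each third the second equation makes sense without the first, so we may impose it first.

On the middle third the second equation is $x=\gamma(s)$, with $s\in I$. Eliminating $x$ turns the first equation into $\gamma(0)=\gamma(s)$. The path $\sigma$ is constant, so the resulting loops are reparametrizations of $\gamma_{[0,s]}$ and $\gamma_{[s,1]}$. This term is $\vee_P(\alpha)$.

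On the first third the second equation is $x=h_s(rx)$, so the class of the solution set is
\begin{equation}\label{eq:side}
\{\gamma(0)=\rho(x)\}\cap(\alpha\times[\Fix h]).
\end{equation}
Let $\omega=\sigma_{[0,s]}^{-1}$ be the label of the fixed point $(x,s)$. Cutting gives $(\omega^{-1},\ \sigma_{[s,1]}\gamma\sigma^{-1})$. Replace $\sigma_{[s,1]}$ by the canonically homotopic path $\omega\sigma$, and then apply the homotopy
\[
\bigl((h_z\circ\omega)^{-1},\ (h_z\circ\omega)\,\sigma_{[z,1]}\,\gamma\,\sigma_{[z,1]}^{-1}\bigr),\qquad z\in I.
\]
These are homotopies of maps of pairs, because $\omega$ is constant when $s=0,1$. We arrive at the pair $((h_1\circ\omega)^{-1},(h_1\circ\omega)\gamma)$. The loop $h_1\circ\omega$ is based at $\rho(x)$, and the map $(x,s)\mapsto h_1\circ\omega$ takes $[\Fix h]$ to $\theta$. By naturality this term is $\Phi_l(\alpha,\theta)$.

On the last third the equation is again $x=h_s(rx)$, but $s$ decreases. So we get the negative of \eqref{eq:side}. Cutting gives $(\sigma\gamma\sigma_{[s,1]}^{-1},\ \omega)$, which the same two moves deform to $(\gamma(h_1\circ\omega)^{-1},h_1\circ\omega)$. This term is $-\Phi_r(\alpha,\theta)$.
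\end{proof}

\subsection{The transformation formula}

\begin{cor}\label{cor:main}
Formula \eqref{eq:main} holds for every homotopy equivalence $f\colon N\to M$ of degree one between closed oriented $d$-manifolds and every $\alpha\in\H_{n+d-1}(LN)$.
\end{cor}
\begin{proof}
Embed $N$ in $\bR^m$ with $m>2d$ even. Let $W$ be a closed tubular neighborhood, $Y$ the tube of half the radius, and $r$ the radial retraction. Perturb a homotopy inverse $g\colon M\to N$ to a smooth embedding of $M$ in the interior of $Y$. With smooth triangulations, $(Y,N)$ and $(Y,M)$ are deformation pairs. The disc bundle $Y$ collapses onto $N$, so $\tau(Y,N)=0$. The composition formula for torsion then gives $\tau(Y,M)=f_*\tau(g)=-\tau(f)$. By Theorem \ref{thm:theta},
\[
\theta(Y,N)=0,\qquad\theta(Y,M)=-\nu.
\]

Since $g$ has degree one, $[M]=[N]$ in $\H_d(W)$. Their common Poincar\'e dual $u$ is a Thom class for the normal bundle of $N$. The map $E\to W$ is a fibration, so $(E,\partial E)$ is equivalent to the disc and sphere bundle pair of this normal bundle, pulled back to $E|_N$. The map $E\to LY$ is an equivalence because $r$ is. By the Thom isomorphism,
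\[
u\cap-\colon\H_\bullet(E,\partial E)\longrightarrow\H_{\bullet-m+d}(LY)
\]
is bijective. The classes $\alpha$ and $f(\alpha)$ have the same image in $\H_\bullet(LY)$, so Lemma \ref{lm:thom} gives $\ell_N(\alpha)=\ell_M(f(\alpha))$.

Apply $\vee_Y$ and use Proposition \ref{prop:thirds} on both sides. In $\H_\bullet((LY,Y)^{\times2})$ we obtain
\[
\vee_N(\alpha)=\vee_M(f(\alpha))-\Phi_l(f(\alpha),\nu)+\Phi_r(f(\alpha),\nu).
\]
Push this forward along the retraction $Y\to M$, whose restriction to $N$ is homotopic to $f$. By Lemma \ref{lm:sweedler} the result is \eqref{eq:main}.
\end{proof}

\end{document}
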